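\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}_{\cP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\poly}{\mathrm{poly}}

\title{Testing versus estimation of graph properties,\\ one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em tester} for a graph property $\cP$ tells graphs in $\cP$ from graphs that are $\eps$-far from $\cP$, while a {\em distance estimator} determines the distance to $\cP$ up to an error of $\eps$. Fischer and Newman proved that a tester can always be converted into an estimator. Gishboliner, Kushnir and Shapira brought the loss in this conversion down to exponential for hereditary properties and to double exponential in general, and Carenini and Seth recently brought it down to polynomial. We give a short, self-contained proof of the polynomial bound, in the following two forms.
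\begin{itemize}
\item The distance to a hereditary property can be estimated with a number of queries that is polynomial in the parameters of its removal lemma.
\item If an arbitrary property can be $\eps/2$-tested by sampling $q$ vertices, then the distance to it can be estimated up to $\eps$ with $\poly(q)$ queries.
\end{itemize}
The proof uses no regularity lemma and no counting lemma. We extend an optimal solution from a random sample to the whole graph by inserting the other vertices greedily, and we bound the loss at each insertion by induction and Hoeffding's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background on graph property testing}

Property testing asks what can be learned about a huge object by reading a few of its entries. We work in the dense graph model of Goldreich, Goldwasser and Ron \cite{GGR}. Here an algorithm knows the vertex set $V$ of the input graph $G$, and each query reveals whether one pair of vertices is an edge. Only queries are counted. Throughout the paper $n=|V|$ and $0<\eps<1$.

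For graphs $G,H$ on $V$ put $d(G,H)=|E(G)\triangle E(H)|/n^2$. Given a graph property $\cP$, that is, an isomorphism-invariant class of graphs, let $\dist(G)$ be the minimum of $d(G,H)$ over all $H\in\cP$ on $V$. This is at most $1/2$, unless there is no such $H$, in which case we take it to be infinite. We call $G$ {\em $\eps$-far} from $\cP$ if $\dist(G)\ge\eps$. An {\em $\eps$-tester} accepts each graph in $\cP$, and rejects each $\eps$-far graph, with probability at least $2/3$. It has {\em sample size} $q$ if it picks a uniformly random $q$-set $Y\subseteq V$ and queries only pairs inside $Y$. Goldreich and Trevisan \cite{GT} showed that a tester making $Q$ queries, even adaptively, can be replaced by one of sample size $O(Q)$. It therefore suffices to consider testers of this form.

\subsection{Distance estimation}

An {\em $\eps$-estimator} for $\cP$ receives a number $\alpha$ and has to decide, with success probability at least $2/3$, whether $\dist(G)\le\alpha-\eps$ or $\dist(G)\ge\alpha$. This task goes back to Parnas, Ron and Rubinfeld \cite{PRR}, and it contains testing as the case $\alpha=\eps$. Fischer and Newman \cite{FN} proved that if $\cP$ can be tested with a number of queries depending only on $\eps$, then the same is true of estimation. Their estimator is more expensive than the tester by a tower-type function. Hoppen, Kohayakawa, Lang, Lefmann and Stagni \cite{HKLLS} and Fiat and Ron \cite{FR} began the search for efficient conversions.

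\subsection{Results concerning hereditary graph properties}

A property is {\em hereditary} if it passes to induced subgraphs. For such properties the known bounds are expressed through the following lemma of Alon and Shapira. In it, $ind(F,G)$ is the probability that a uniformly random map $V(F)\to V(G)$ is an isomorphism onto an induced subgraph of $G$.

\begin{lemma}[Induced Removal Lemma \cite{AS}]\label{lem:removal}
For every hereditary $\cP$ and every $\eps>0$ there are positive integers $M(\eps),n_0(\eps)$ and a real $0<\delta(\eps)\le1$ with the following property. Whenever $G$ has at least $n_0(\eps)$ vertices and is $\eps$-far from $\cP$, some $F\notin\cP$ on at most $M(\eps)$ vertices has $ind(F,G)\ge\delta(\eps)$.
\end{lemma}

The estimator of \cite{HKLLS} makes $2^{\poly((1/\delta)^{M^2},\,\log n_0)}$ queries. The main theorem of Gishboliner, Kushnir and Shapira \cite{GKS} improves this to $2^{\poly(M/\delta,\,\log n_0)}$, with all three parameters evaluated at $\eps/2$. We prove that theorem in the following stronger form. Here and below $\poly(x)$ means $O(x^C)$, where all constants are absolute.

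\begin{theorem}\label{thm:hered}
Let $\cP$ be hereditary, and let $M=M(\eps/2)$, $\delta=\delta(\eps/2)$ and $n_0=n_0(\eps/2)$ be as in Lemma \ref{lem:removal}. Then $\cP$ has an $\eps$-estimator making at most $n_0^2+\poly(M/\delta)$ queries.
\end{theorem}

\subsection{Results concerning general graph properties}

For arbitrary properties, \cite{GKS} gives an estimator whose query complexity is double exponential in that of an $\eps/2$-tester. Carenini and Seth \cite{CS} recently showed that a polynomial loss is enough: $\poly(Q/\eps)$ queries suffice if there is a $c\eps$-tester making $Q$ queries, where $c>0$ is an absolute constant. Apart from the value of $c$, the next theorem is their result, and so is the polynomial bound in Theorem \ref{thm:hered}. The contribution of this paper is the proof.

\begin{theorem}\label{thm:gen}
Suppose that, on $n$-vertex graphs, $\cP$ has an $\eps/2$-tester of sample size $q$. Then, on $n$-vertex graphs, $\cP$ has an $\eps$-estimator making $\poly(q)$ queries.
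\end{theorem}

Our estimator actually makes $\poly(q/\eps)$ queries. The following observation, which is a version of a lower bound from \cite{GKS}, removes the dependence on $\eps$ from both theorems.

\begin{proposition}\label{prop:eps}
In the setting of Theorem \ref{thm:gen}, suppose that $n\ge3q$, that some $n$-vertex graph is in $\cP$, and that another one is $\eps/2$-far from $\cP$. Then $1/\eps\le3q^2$.
\end{proposition}

\subsection{Main technical contribution and comparison to previous approaches}

\paragraph{Summary of previous approaches:}
The earlier proofs all replace the unknown graph $H\in\cP$ nearest to $G$ by a compressed description, and then optimize over descriptions. In \cite{FN} the description comes from a Szemer\'edi partition, and in \cite{HKLLS,GKS} from a Frieze--Kannan partition \cite{FK}. One then has to learn the densities of a partition of $G$, and to show that a change in the densities can be realized by editing $G$.

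Carenini and Seth \cite{CS} begin by writing $\dist(G)$, approximately, as the minimum over all graphs $H$ of $d(G,H)$ plus a multiple of the probability that the tester rejects $H$. They then pass to weighted graphs, build a family of test functions from discrete derivatives of the tester, and prove a counting lemma for this family. A boosting argument then encodes a near-optimal $H$ by short vertex labels. Finally, they estimate the optimum over labelings using the subsampling theorem for constraint satisfaction problems of Bernasconi, Castiglioni, Celli, Farina and Malavolta \cite{BCCFM}.

\paragraph{Our main technical contribution:}
We keep the first step of \cite{CS} (see Lemma \ref{lem:cost}), and replace all the others, including the subsampling theorem, by one elementary induction (Lemma \ref{lem:sample}). It shows that the minimum over graphs $H$ on $V$ is close to the expected minimum over graphs on a small random subset of $V$.

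The idea is as follows. Take an optimal graph $H$ on a random $k$-set $X$, and insert a new random vertex in the cheapest possible way. We would like the new vertex to cost about as much as a typical old one. The difficulty is that $H$ was chosen to suit $X$, and there are too many graphs on $X$ for a union bound. However, choosing the neighborhood of one vertex is a problem of the same kind as the original one, with variables indexed by vertices rather than by pairs. By induction, its optimum can be read off a random subset $S\subseteq X$ of size about $k^{1/3}$, and there are few enough graphs on $S$ for a union bound. The new vertex takes part in a fraction of order $1/k$ of the objective, so the loss is of order $k^{-1-c}$ for some $c>0$. These losses have a small sum, however large $n$ is.

Several ingredients are familiar from the case of vertex variables. In that case Lemma \ref{lem:sample} is a subsampling theorem for dense constraint satisfaction problems, of the type proved in \cite{AFKK,BHHS} and, with polynomial dependence on the arity, in \cite{BCCFM}. Greedy insertion in random order was analyzed for these problems by Mathieu and Schudy \cite{MS}, and the enumeration of all assignments to a small sample goes back to \cite{AKK,GGR}. Optimization over edge variables was studied through graph limits and regularity, under the name of nondeterministic testing, in \cite{LV,KM}. What we add is the induction on the uniformity, in which inserting a single vertex reduces edge variables to vertex variables.

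\paragraph{Paper overview:}
Section \ref{sec:key} states the two key lemmas, deduces both theorems from them, and ends with the proof of Proposition \ref{prop:eps}. The lemmas are proved in Sections \ref{sec:sample} and \ref{sec:cost}. Beyond Chebyshev's and Jensen's inequalities, the only tool we use is Hoeffding's inequality. We make no attempt to optimize exponents.

\section{The Key Lemmas and Proofs of Theorems \ref{thm:hered} and \ref{thm:gen}}\label{sec:key}

For $r\ge0$, an {\em $r$-graph} $H$ consists of a vertex set and a family of $r$-element subsets of it, called edges. Thus a $2$-graph is a graph, a $1$-graph is a subset of the vertices, and a $0$-graph is a single bit, which records whether $\emptyset$ is an edge. We write $H[Y]$ for the $r$-graph on $Y$ formed by the edges contained in $Y$. All random vertices and subsets are uniformly distributed.

\begin{definition}[Cost function]\label{def:cost}
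Let $0\le r<p\le|V|$. An {\em $(r,p)$-cost function} $\varphi$ on $V$ assigns a number in $[0,1]$ to every $r$-graph whose vertex set is a $p$-subset of $V$. It need not be invariant under isomorphism. For a set $X\subseteq V$ with $|X|\ge p$ and an $r$-graph $H$ on $X$, we let $\varphi(H)$ be the average of $\varphi(H[Y])$ over all $p$-sets $Y\subseteq X$. We let $\opt_\varphi(X)$ be the minimum of $\varphi(H)$ over all $r$-graphs $H$ on $X$.
\end{definition}

The first key lemma says that the optimum can be estimated by sampling. We will apply it with $r=2$, and the smaller values of $r$ are needed for the induction.

\begin{lemma}\label{lem:sample}
For $r\ge0$ put $c_r=\frac{1}{2(r+1)!}$. There is a constant $C_r\ge2$ such that if $\varphi$ is an $(r,p)$-cost function on $V$, and $X$ is a random $m$-subset of $V$ with $p\le m\le|V|$, then
$$
0\le\opt_\varphi(V)-\E\,\opt_\varphi(X)\le C_r\,p^{r+1}m^{-c_r}\;.
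$$
\end{lemma}

The second key lemma says that the distance to a testable property is, approximately, such an optimum.

\begin{lemma}\label{lem:cost}
For every $q$ and $\eps$ there is an integer $p\ge3$ with $p=O(q\log(2/\eps))$ such that the following holds for $n\ge p$. Suppose that $\cP$ contains an $n$-vertex graph and has an $\eps/2$-tester of sample size $q$ on $n$-vertex graphs. Then one can associate with every graph $G$ on $V$ a $(2,p)$-cost function $\varphi=\varphi_G$ so that
\begin{itemize}
\item[$(i)$] the values of $\varphi$ on graphs with vertex set $Y$ depend on $G$ only through $G[Y]$;
\item[$(ii)$] $\dist(G)-\eps/2\le\opt_\varphi(V)\le\dist(G)+\eps/8$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof (of Theorem \ref{thm:gen})]
If $n<3q$, we read all of $G$. If $\cP$ contains no $n$-vertex graph, we answer ``far''. If no $n$-vertex graph is $\eps/2$-far from $\cP$, we answer ``close'' exactly when $\alpha\ge\eps$. In the remaining case Proposition \ref{prop:eps} gives $1/\eps\le3q^2$, so it suffices to use $\poly(q/\eps)$ queries.

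Take $p$ from Lemma \ref{lem:cost} and put $m=\lceil(8C_2p^3/\eps)^{12}\rceil=\poly(q/\eps)$. If $n\le m$, we again read all of $G$. Otherwise, let $\varphi=\varphi_G$ and let $\mu=\E\,\opt_\varphi(X)$, where $X$ is a random $m$-set. Since $c_2=1/12$, the error in Lemma \ref{lem:sample} is at most $\eps/8$. Together with item $(ii)$ of Lemma \ref{lem:cost}, this gives
$$
\dist(G)-5\eps/8\le\mu\le\dist(G)+\eps/8\;.
$$
By item $(i)$, we can compute $\opt_\varphi(X)\in[0,1]$ by querying the pairs inside $X$. We do so for $\lceil48/\eps^2\rceil$ independent sets $X$ and let $\hat\mu$ be the average of the results. By Chebyshev's inequality, $|\hat\mu-\mu|<\eps/8$ with probability at least $2/3$. In that event $\hat\mu<\alpha-3\eps/4$ if $\dist(G)\le\alpha-\eps$, and $\hat\mu>\alpha-3\eps/4$ if $\dist(G)\ge\alpha$. The number of queries is $O(m^2/\eps^2)=\poly(q/\eps)$.
\end{proof}

We will use the following {\em padding} observation twice. Take $t$ independent random $b$-subsets of $V$, where $tb\le n$, and add random vertices to their union until it has size $tb$. By symmetry, the result is a uniformly random $tb$-set.

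\begin{proof}[Proof (of Theorem \ref{thm:hered})]
Put $t=\lceil2/\delta\rceil$ and $q=tM\le3M/\delta$. If $n<\max\{n_0,q\}$, we read all of $G$. Otherwise, consider the algorithm that picks a random $q$-set $Y$ and accepts exactly when $G[Y]\in\cP$. As $\cP$ is hereditary, it accepts every $G\in\cP$. If $G$ is $\eps/2$-far from $\cP$, then by Lemma \ref{lem:removal} a random $M$-set contains an induced copy of some $F\notin\cP$ with probability at least $\delta$. By padding, $Y$ contains such a copy with probability at least $1-(1-\delta)^t>2/3$, and then $G[Y]\notin\cP$. So this is an $\eps/2$-tester of sample size $q$, and Theorem \ref{thm:gen} applies.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:eps})]
Move from a graph in $\cP$ to an $\eps/2$-far graph by changing one pair at a time, and let $G$ be the first $\eps/2$-far graph on the way. Then $G$ differs from some $H\in\cP$ in at most $\eps n^2/2+1$ pairs. The probabilities that the tester accepts $G$ and $H$ differ by at least $1/3$, so its sample contains one of these pairs with probability at least $1/3$. A given pair lies in the sample with probability at most $q^2/n^2$. Hence $1/3\le q^2\eps/2+q^2/n^2\le q^2\eps/2+1/9$, which gives the claim.
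\end{proof}

\section{Proof of Lemma \ref{lem:sample}}\label{sec:sample}

\subsection{A preliminary lemma}

For a function $f:U\to[0,1]$ on a finite set and a nonempty $A\subseteq U$, write $f(A)$ for the average of $f$ on $A$. Hoeffding's inequality for sampling without replacement \cite[Sections 4 and 6]{Hoe} states that if $A$ is a random $a$-subset of $U$, then $\E\,e^{\lambda(f(A)-f(U))}\le e^{\lambda^2/(8a)}$ for every real $\lambda$. We need the following standard consequence.

\begin{lemma}\label{lem:hoeffding}
Let $f_1,\dots,f_K:U\to[0,1]$, where $K\ge2$, and split $U$ at random into sets $A,B$ of prescribed sizes $a,b\ge1$. Then
$$
\E\max_i\big(f_i(B)-f_i(A)\big)\le\sqrt{\frac{\ln K}{2a}}+\sqrt{\frac{\ln K}{2b}}\;.
$$
\end{lemma}

\begin{proof}
Let $D=\max_i(f_i(U)-f_i(A))$. For $\lambda>0$, Jensen's and Hoeffding's inequalities give $e^{\lambda\E D}\le\E\,e^{\lambda D}\le Ke^{\lambda^2/(8a)}$. Taking $\lambda=\sqrt{8a\ln K}$, we get $\E D\le\sqrt{\ln K/(2a)}$. In the same way, $\E\max_i(f_i(B)-f_i(U))\le\sqrt{\ln K/(2b)}$. Now add the two bounds.
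\end{proof}

\subsection{Proof of Lemma \ref{lem:sample}}

Let $a_k$ be the average of $\opt_\varphi(X)$ over all $k$-sets $X\subseteq V$, so that we have to bound $a_n-a_m$. Restricting an optimal $r$-graph on $V$ to a random $m$-set preserves its cost in expectation. Hence $a_m\le a_n$.

We prove the upper bound by induction on $r$, with $C_{-1}=0$ and $C_r=12(C_{r-1}+1)/c_r$. The base case $r=0$ is treated together with the inductive step. We may assume that $m\ge(2p)^{r+1}$, since otherwise the claimed bound is at least $1$. Fix $k$ with $m\le k<n$, and put $s=\lfloor k^{1/(r+1)}/2\rfloor$. Then $p\le s\le k/2$ and $s\ge k^{1/(r+1)}/4$. Our aim is to bound $a_{k+1}-a_k$.

Let $F$ be an $r$-graph on a set $Z\subseteq V$ with $|Z|\ge p$, and let $v\in V\setminus Z$. An {\em extension} of $F$ to $v$ is an $r$-graph $F'$ on $Z\cup\{v\}$ with $F'[Z]=F$. Define the {\em insertion cost}
$$
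\ins(F,v)=\min_{F'}\ \E_Y\,\varphi(F'[Y])\in[0,1]\;,
$$
where $F'$ runs over these extensions, and $Y$ is a random $p$-subset of $Z\cup\{v\}$ containing $v$.

Fix an optimal $r$-graph on each $k$-subset of $V$. Let $X$ be a random $k$-set and let $H$ be its optimal $r$-graph, so that $\E\,\varphi(H)=a_k$. Given $X$, choose independently a random vertex $v\in V\setminus X$ and a random $s$-set $S\subseteq X$. Then choose a random vertex $w\in X\setminus S$.

\paragraph{Step 1: Inserting $v$.}
The set $X\cup\{v\}$ is a random $(k+1)$-set, and a fraction $p/(k+1)$ of its $p$-subsets contain $v$. Using the cheapest extension of $H$ to $v$, we get
\begin{equation}\label{eq:insert}
a_{k+1}\le\Big(1-\frac{p}{k+1}\Big)a_k+\frac{p}{k+1}\,\E\,\ins(H,v)\;.
\end{equation}

\paragraph{Step 2: Passing from $X$ to $S$.}
We claim that
\begin{equation}\label{eq:subsample}
\E\,\ins(H,v)\le\E\,\ins(H[S],v)+2C_{r-1}\,p^rk^{-c_r}\;.
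\end{equation}
Condition on $X$ and $v$. If $r=0$, then no edge can contain $v$, so extensions are unique. In this case $\ins(H,v)$ is a plain average, and it equals the expectation of $\ins(H[S],v)$ over $S$.

If $r\ge1$, define an $(r-1,p-1)$-cost function $\psi$ on $X$ as follows. For an $(r-1)$-graph $L$ on a $(p-1)$-set $Z\subseteq X$, let $\psi(L)$ be the value of $\varphi$ on the extension of $H[Z]$ whose new edges are the sets $e\cup\{v\}$ with $e$ an edge of $L$. Choosing an extension to $v$ is the same as choosing an $(r-1)$-graph on the old vertices. Therefore
$$
\ins(H,v)=\opt_\psi(X)\qquad\text{and}\qquad\ins(H[S],v)=\opt_\psi(S)\;.
$$
By the induction hypothesis, $\opt_\psi(X)$ exceeds the expectation of $\opt_\psi(S)$ by at most $C_{r-1}p^rs^{-c_{r-1}}$. This proves (\ref{eq:subsample}), because $s\ge k^{1/(r+1)}/4$ and $c_{r-1}=(r+1)c_r\le1/2$.

\paragraph{Step 3: Passing from $v$ to $w$.}
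Now condition on $S$ alone. Then $A=X\setminus S$ and $B=V\setminus X$ form a random split of $U=V\setminus S$ into sets of sizes $k-s\ge k/2$ and $n-k$. Each $r$-graph $F$ on $S$ defines a function $f_F=\ins(F,\cdot)$ on $U$, which does not depend on $X$. The number of these $r$-graphs is $K=2^{\binom sr}$, so $\ln K\le s^r$. Given $X$ as well, the expectation of $\ins(H[S],v)-\ins(H[S],w)$ is
$$
f_{H[S]}(B)-f_{H[S]}(A)\le\max_F\big(f_F(B)-f_F(A)\big)\;.
$$
By Lemma \ref{lem:hoeffding}, and since $s^r/k\le k^{-1/(r+1)}\le k^{-2c_r}$, we obtain
\begin{equation}\label{eq:swap}
\E\,\ins(H[S],v)-\E\,\ins(H[S],w)\le\sqrt{\frac{s^r}{k}}+\sqrt{\frac{s^r}{n-k}}\le2k^{-c_r}\sqrt{\frac{n}{n-k}}\;.
\end{equation}

\paragraph{Step 4: The cost of $w$.}
One extension of $H[S]$ to $w$ is $H[S\cup\{w\}]$. Moreover, given $X$, a random $p$-subset of $S\cup\{w\}$ containing $w$ is, by symmetry, a uniformly random $p$-subset of $X$. Hence
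\begin{equation}\label{eq:old}
\E\,\ins(H[S],w)\le\E\,\varphi(H)=a_k\;.
\end{equation}

\paragraph{Summing the losses.}
Write $c=c_r\le1/2$. Combining (\ref{eq:insert})--(\ref{eq:old}), we get
$$
a_{k+1}-a_k\le2(C_{r-1}+1)\,p^{r+1}\cdot k^{-1-c}\sqrt{\frac{n}{n-k}}\;.
$$
Treating the ranges $k\le n/2$ and $k>n/2$ separately, we have
\begin{align*}
\sum_{k=m}^{n-1}k^{-1-c}\sqrt{\frac{n}{n-k}}
&\le\sqrt2\sum_{k\ge m}k^{-1-c}+\Big(\frac n2\Big)^{-1-c}\sum_{j=1}^{n}\sqrt{\frac nj}\\
&\le\sqrt2\Big(1+\frac1c\Big)m^{-c}+6n^{-c}\le\frac6c\,m^{-c}\;.
\end{align*}
Thus $a_n-a_m\le C_r\,p^{r+1}m^{-c_r}$, which completes the induction. \qed

\section{Proof of Lemma \ref{lem:cost}}\label{sec:cost}

As in \cite{CS}, we charge a candidate graph both for its distance from $G$ and for being rejected by the tester. Run the tester $t$ times independently and take the majority answer, where $t\ge3$ and $t=O(\log(2/\eps))$ is large enough to reduce the error probability to $\eps/4$. By padding, the resulting tester has sample size $p=tq$. Let $\rej(H)$ be the probability that it rejects the graph $H$ on $V$. For a graph $F$ on a $p$-set $Y$, let $\rho(F)$ be the probability that it rejects, given that its sample is $Y$, when the input induces $F$ on $Y$. Define
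$$
\varphi(F)=\frac{\binom n2}{n^2}\cdot\frac{|E(F)\triangle E(G[Y])|}{\binom p2}+\frac{\rho(F)}2\;.
$$
Both terms lie in $[0,1/2]$, and item $(i)$ is clear. Averaging over $Y$ shows that every graph $H$ on $V$ satisfies
$$
\varphi(H)=d(G,H)+\rej(H)/2\;.
$$
If $H$ is a graph in $\cP$ nearest to $G$, then $\varphi(H)\le\dist(G)+\eps/8$. This is the upper bound in item $(ii)$. For the lower bound, let $H$ be arbitrary. If $\dist(H)<\eps/2$, then the triangle inequality gives $\varphi(H)\ge d(G,H)\ge\dist(G)-\eps/2$. Otherwise $\rej(H)\ge1-\eps/4$, and so $\varphi(H)\ge1/2-\eps/8\ge\dist(G)-\eps/8$. \qed

\end{document}
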